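\documentclass[10pt]{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[numbers,sort]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the oracle inequality for discretely observed
stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hildebrandt and Trabs proved an oracle inequality for a least squares estimator
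of the reaction function in a stochastic heat equation observed on a space-time
grid. We give a short, self-contained proof. The argument stays on the grid and
needs no H\"older or Sobolev regularity of the solution. Both discretization
errors are controlled by one moment bound, which compares the stationary law
with a Brownian bridge. The resulting inequality is nonasymptotic, holds under
weaker assumptions and has smaller remainder terms. In particular, the spatial
term of the original bound can be omitted.
\end{abstract}

\section{Introduction}

Reaction-diffusion equations with noise describe quantities that spread in space
while being produced or consumed locally. When the local mechanism is unknown, it
has to be learned from data. We consider the stationary solution of
\begin{equation}\label{eq:spde}
dX_t(x)=\Big(\vt\frac{\partial^2}{\partial x^2}X_t(x)+f(X_t(x))\Big)dt
+\sigma\,dW_t(x),\qquad X_t(0)=X_t(1)=0,
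\end{equation}
on $[0,1]$, driven by space-time white noise. The diffusivity $\vt>0$ is known and
$\sigma>0$ is the volatility. The reaction function $f$ is to be estimated on an
interval $\A=[-a,a]$ from observations with time step $\Delta$ and spatial mesh
$1/M$ up to time $T=N\Delta$.

For this problem, \citet{HT} carried over the least squares method of
\citet{CGR} from scalar diffusions. Their estimator $\hat f_m$ is chosen from a
space $\V_m$ of dimension $D_m$. Their main theorem \cite[Theorem~3.3]{HT} bounds
its risk in the empirical norm:
\begin{equation}\label{eq:HT}
\E\|\hat f_m-f_\A\|_{N,M}^2\lesssim\|f-f_m^*\|_{L^2(\A)}^2+\frac{D_m}{T}
+\Delta^\gamma+\frac1{M\Delta^2}\qquad\text{for every }\gamma<\tfrac12 .
\end{equation}
Here $f_\A=f\1_\A$, and $f_m^*$ is the $L^2(\A)$-projection of $f$ onto $\V_m$.
The reaction term has also been estimated under small diffusivity by \citet{GR} and
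\citet{G}, and on growing domains by \citet{AG}. Those works keep $T$ fixed, and we
are not aware of a second proof of \eqref{eq:HT}.

The proof in \cite{HT} embeds the data into $L^2((0,1))$. To bound the errors this
creates, it develops the H\"older and fractional Sobolev regularity of $X$ and
$f(X)$. This involves the Garsia-Rodemich-Rumsey inequality, intermediate spaces
of analytic semigroups and estimates for trigonometric interpolation. The empirical
norm is then treated with a Bennett inequality for mixing sequences.

We use none of these tools. On the grid, the estimator is a Euclidean projection,
and its risk involves only moments of point values. Since $f(X)$ is never
interpolated, the one property of the solution that we have to establish is
\[
\big(\E|\Lambda X_0|^4\big)^{1/2}\lesssim\sum_{\ell\ge1}\ell^{-2}(\Lambda e_\ell)^2
\]
for bounded linear functionals $\Lambda$, where $(e_\ell)$ is the sine basis. One
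choice of $\Lambda$ gives the temporal discretization error, and another gives the
spatial one. For the empirical norm, a lower bound on the Gram matrix suffices.
Besides the mild formulation and the heat kernel, we quote only Fej\'er's theorem
and the Golden-Thompson inequality. The proof gives \eqref{eq:HT} with
$\gamma=1/2$ and without the last term. We do not revisit the results of \cite{HT}
on model selection and on estimating $(\sigma^2,\vt)$.

Several ingredients are borrowed. The regression model, the aliasing relation and
the martingale treatment of the noise come from \cite{HT}, as does our use of the
splitting of $X$ into a Gaussian and a smoother part. Analyzing least squares
through the projection and the spectrum of the Gram matrix follows \citet{CDL};
see \citet{CC} for mixing regressors and \citet{CG} for diffusions. Our Gram matrix
bound is the trace argument of \citet{AW}, see also \citet{Tropp}, combined with
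the comparison of mixing and independent samples as in \citet{Yu}. The new step is
the reduction of the whole regularity analysis to the moment bound above.

Section~\ref{sec:model} contains the assumptions and the moment bound.
Section~\ref{sec:est} presents the estimator and the oracle inequality, and
Section~\ref{sec:proofs} gives the proofs.

We write $\|\cdot\|_4$ for the norm of $L^4(\P)$ and $\langle\cdot,\cdot\rangle$
for the inner product of $L^2((0,1))$. The semidefinite order is $\succeq$, and
$\|P-Q\|_{\mathrm{TV}}=\sup_B|P(B)-Q(B)|$. Constants implied by $\lesssim$ may
depend on the model and on $\A$, but never on $N$, $M$, $\Delta$ or $\V_m$.

\section{Basic assumptions and a moment bound for the solution process}
\label{sec:model}

Let $e_\ell(x)=\sqrt2\sin(\pi\ell x)$ and $\lambda_\ell=\vt\pi^2\ell^2$. The
Dirichlet heat semigroup is given by $S(h)e_\ell=\e^{-\lambda_\ell h}e_\ell$ or,
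equivalently, by the reflection formula
\begin{equation}\label{eq:reflect}
S(h)u(x)=\int_\R\tilde u(x+r)\,p_h(r)\,dr .
\end{equation}
Here $\tilde u$ is the odd $2$-periodic extension of $u|_{(0,1)}$ and $p_h$ is the
density of $\mathcal N(0,2\vt h)$. In particular,
$\|S(h)u\|_\infty\le\|u\|_\infty$.

As in \cite{HT}, $X$ is a mild solution of \eqref{eq:spde} for a filtration
$(\mathcal F_t)$. It is a Markov process with continuous paths in
$E=\{u\in C([0,1]):u(0)=u(1)=0\}$, and we denote its transition kernels by $P_t$.
For $s\le t$,
\begin{equation}\label{eq:mild}
X_t=S(t-s)X_s+\eta_{s,t}+\int_s^tS(t-r)f(X_r)\,dr,\qquad
\eta_{s,t}=\sigma\sum_{\ell\ge1}e_\ell\int_s^t\e^{-\lambda_\ell(t-r)}d\beta_\ell(r),
\end{equation}
with independent $(\mathcal F_t)$-Brownian motions $\beta_\ell$. The coefficients
of $\eta_{s,s+h}$ are thus independent of each other and of $\mathcal F_s$. They
are centered Gaussian with variances
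\begin{equation}\label{eq:var}
v_\ell(h)=\sigma^2\,\frac{1-\e^{-2\lambda_\ell h}}{2\lambda_\ell}
\lesssim h\wedge\ell^{-2}.
\end{equation}
Comparison with an integral gives the first of the following bounds, and the second
follows from it:
\begin{equation}\label{eq:sum}
\sum_{\ell\ge1}(r^2\wedge\ell^{-2})\le2r\quad(r\ge0),\qquad\qquad
\sup_x\|\eta_{s,s+h}(x)\|_4^2\lesssim\sqrt h .
\end{equation}

We take the following two assumptions from \cite{HT}.
\begin{itemize}
\item[(F)] $f\in C^1(\R)$, and $|f(z)|+|f'(z)|\lesssim1+|z|^d$ for some
$d\in\mathbb N$.
\item[(M)] $X$ is stationary with marginal law $\nu$, and $\|X_0\|_\infty$ has
moments of all orders. For some $L,\tau>0$,
\[
\beta_X(t):=\int_E\|P_t(u,\cdot)-\nu\|_{\mathrm{TV}}\,\nu(du)\le L\e^{-\tau t},
\qquad t\ge0 .
\]
\end{itemize}
We may assume $\tau\le1$. Under (F) and (M), the variables $\|f(X_t)\|_\infty$ and
$\|X_t\|_\infty^d$ are bounded in $L^4(\P)$ uniformly in $t$.

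\subsection{Observation scheme}

The data are $X_{t_i}(y_k)$ with $t_i=i\Delta$, $0\le i\le N$, and $y_k=k/M$,
$1\le k\le M-1$. Functions on the spatial grid form a Euclidean space with inner
product
\[
\langle u,v\rangle_M=\frac1M\sum_{k=1}^{M-1}u(y_k)v(y_k),
\]
norm $\|\cdot\|_M$ and orthonormal basis $e_1,\dots,e_{M-1}$. Our condition on the
design is the following.
\begin{itemize}
\item[(E$'$)] There are $c,\bar c>0$ and $M_0\ge2$ such that, for all $M\ge M_0$ and
all Borel functions $g$ vanishing outside $\A$,
\[
c\|g\|_{L^2(\A)}^2\le\E\|g(X_0)\|_M^2\le\bar c\|g\|_{L^2(\A)}^2 .
\]
\end{itemize}

\begin{rem}\label{rem:E}
Assumption (E) of \cite{HT} asks for densities $\mu_x$ of $X_0(x)$ such that, on
$\A$, we have $\mu_x\le c_1$ for all $x\in(0,1)$ and $\mu_x\ge c_0>0$ for all
$x\in(\mathfrak b,1-\mathfrak b)$, where $\mathfrak b<1/2$. Averaging over the grid
gives (E$'$) with $\bar c=c_1$, $c=c_0(1-2\mathfrak b)/2$ and
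$M_0=2/(1-2\mathfrak b)$. The proof in \cite{HT} also works with this consequence.

The averaged form is needed for the theorem to have content. Since $X_0(x)\to0$ as
$x\to0$, the densities cannot be bounded near zero uniformly in $x$, so (E) cannot
hold literally. By contrast, (E$'$) holds for instance if $f(z)=-\alpha z$ with
$\alpha\ge0$. Then $X_0(x)$ is centered normal with variance of exact order
$x(1-x)$. Hence $\mu_x\lesssim(x(1-x))^{-1/2}$, which has bounded grid averages,
and $\mu_x$ is bounded below on $\A$ for $x\in[1/4,3/4]$.
\end{rem}

\subsection{Comparison with a Brownian bridge}

The sine coefficients of a Brownian bridge are independent with variances
proportional to $\ell^{-2}$. Up to a constant, linear functionals of $X_0$ are no
larger than those of the bridge.

\begin{prop}\label{prop:bridge}
Grant (F) and (M). Uniformly over all bounded linear functionals $\Lambda$ on $E$,
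\[
\|\Lambda X_0\|_4^2\lesssim\sum_{\ell\ge1}\ell^{-2}(\Lambda e_\ell)^2 .
\]
\end{prop}

\begin{cor}\label{cor:incr}
Grant (F) and (M). Uniformly in $s,x,y\in[0,1]$,
\[
\E\big|f(X_s(y))-f(X_0(x))\big|^2\lesssim\sqrt s+|x-y| .
\]
\end{cor}

\section{Nonparametric estimation of the nonlinearity}\label{sec:est}

\subsection{Approximation spaces}

Let $\V_m\subset L^2(\A)$ have an orthonormal basis
$\varphi_1,\dots,\varphi_{D_m}$ of bounded functions, extended by zero outside
$\A$. Apart from the dimension $D_m\ge1$, only the quantity
\[
K_m:=\Big\|\sum_{j=1}^{D_m}\varphi_j^2\Big\|_\infty
\]
matters. By (E$'$), the data almost surely avoid any fixed null subset of $\A$. We
may therefore choose Borel versions with $\sum_j\varphi_j^2\le K_m$ everywhere.

The conditions in \cite{HT} are phrased in terms of
$L_m=\max\{\rho(V)^2,\rho(B)\}$. Here
$V_{jj'}=\|\varphi_j\varphi_{j'}\|_{L^2(\A)}$,
$B_{jj'}=\|\varphi_j\varphi_{j'}\|_\infty$ and
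$\rho(H)=\sup_{|w|\le1}\sum_{j,j'}|w_jw_{j'}H_{jj'}|$. Taking for $w$ the unit vector
in the direction of $(\varphi_j(z))_j$ shows $\rho(B)\ge\sum_j\varphi_j(z)^2$ for
almost every $z$. Hence
\begin{equation}\label{eq:KL}
K_m\le L_m .
\end{equation}

\subsection{Construction and analysis of the estimator}

Define the discretized semigroup and the responses by
\[
\hat S(\Delta)u=\sum_{\ell=1}^{M-1}\e^{-\lambda_\ell\Delta}
\langle u,e_\ell\rangle_M\,e_\ell,\qquad
Y_i=\frac{X_{t_{i+1}}-\hat S(\Delta)X_{t_i}}{\Delta}.
\]
For arrays $U=(U_i(y_k))_{0\le i<N,\,0<k<M}$ put
$\langle U,U'\rangle_{N,M}=\frac1N\sum_i\langle U_i,U_i'\rangle_M$. Inside this
inner product and its norm, a function $g\colon\R\to\R$ stands for the array
$(g(X_{t_i}(y_k)))_{i,k}$. The estimator is a minimizer
\[
\hat f_m\in\operatorname*{arg\,min}_{g\in\V_m}\|Y-g\|_{N,M}^2 .
\]
Expanding $\|\cdot\|_M^2$ in the basis $e_1,\dots,e_{M-1}$ gives the Fourier form of
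the criterion by which $\hat f_m$ is defined in \cite{HT}. All minimizers take the
same values at the data points.

\begin{thm}\label{thm:main}
Grant (F), (M) and (E$'$), and let $\kappa=c\tau/400$. Suppose that
\begin{equation}\label{eq:cond}
N\ge2,\qquad M\ge M_0,\qquad M^{-2}\le\Delta\le1,\qquad K_m\log^2N\le\kappa T .
\end{equation}
Then, with a constant $C$ depending only on the model and on $\A$,
\[
\E\|\hat f_m-f_\A\|_{N,M}^2\le\bar c\,\|f-f_m^*\|_{L^2(\A)}^2
+C\Big(\frac{D_m}T+\sqrt\Delta+\frac1{M^2\Delta^{5/2}}\Big).
\]
\end{thm}

This contains \cite[Theorem~3.3]{HT}. That theorem is stated for $T\to\infty$ and
$\Delta\to0$ under (F), (M), (E) and the conditions
\[
M\Delta^2\to\infty,\qquad T/\log^2N\to\infty,\qquad L_m=o(T/\log^2N),\qquad D_m\le N .
\]
It also assumes (N), that $K_m\lesssim D_m$, and (H), that the elements of $\V_m$
are piecewise H\"older continuous. Remark~\ref{rem:E} gives (E$'$), and by
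\eqref{eq:KL} the conditions \eqref{eq:cond} hold eventually. Moreover,
\[
\frac1{M^2\Delta^{5/2}}=\frac{\Delta^{3/2}}{(M\Delta^2)^2}=o(\sqrt\Delta).
\]
So \eqref{eq:HT} holds, even with $\gamma=1/2$ and without its last term.

Assumptions (N) and (H) are not needed for this. Nor is $M\Delta^2\to\infty$ needed
for consistency, since the spatial term vanishes as soon as
$M\Delta^{5/4}\to\infty$. For trigonometric spaces, $K_m$ is of order $D_m$ while
$L_m$ is of order $D_m^2$, so \eqref{eq:cond} also admits larger dimensions.

The proof starts from the regression model $Y_i=f(X_{t_i})+\eps_i+R_i$. By
\eqref{eq:mild}, it holds with $\eps_i=\eta_{t_i,t_{i+1}}/\Delta$ and
\begin{equation}\label{eq:R}
R_i=\frac1\Delta\int_{t_i}^{t_{i+1}}\big(S(t_{i+1}-s)f(X_s)-f(X_{t_i})\big)\,ds
+\frac{(S(\Delta)-\hat S(\Delta))X_{t_i}}{\Delta}.
\end{equation}
We need one lemma on the errors in this model and one on its design. Both are stated
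under the assumptions of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:errors}
Uniformly in $i$ and in deterministic grid functions $u$,
\[
\text{(i)}\quad\E\|R_i\|_M^2\lesssim\sqrt\Delta+\frac1{M^2\Delta^{5/2}},\qquad\qquad
\text{(ii)}\quad\E\langle\eps_i,u\rangle_M^2\lesssim\frac{\|u\|_M^2}{\Delta}.
\]
\end{lem}

\begin{lem}\label{lem:gram}
Let $G=(\langle\varphi_j,\varphi_{j'}\rangle_{N,M})_{j,j'}$ and
$\Xi=\{G\succeq\frac c8I\}$. Then $\P(\Xi^c)\le(1+L)N^{-4}$.
\end{lem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for the moment bound}

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
By stationarity we may replace $X_0$ by $X_1$. From \eqref{eq:mild},
\[
\langle X_1,e_\ell\rangle=\langle\eta_{0,1},e_\ell\rangle+b_\ell,\qquad
b_\ell=\e^{-\lambda_\ell}\langle X_0,e_\ell\rangle
+\int_0^1\e^{-\lambda_\ell(1-s)}\langle f(X_s),e_\ell\rangle\,ds ,
\]
and $\|b_\ell\|_4\lesssim\e^{-\lambda_\ell}+\lambda_\ell^{-1}\lesssim\ell^{-2}$. Let
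$(w_\ell)$ be a finitely supported real sequence. We use \eqref{eq:var} for the
Gaussian part, Minkowski's inequality for the rest, and then Cauchy-Schwarz:
\[
\Big\|\sum_\ell w_\ell\langle X_1,e_\ell\rangle\Big\|_4
\lesssim\Big(\sum_\ell\frac{w_\ell^2}{\ell^2}\Big)^{1/2}+\sum_\ell\frac{|w_\ell|}{\ell^2}
\lesssim\Big(\sum_\ell\frac{w_\ell^2}{\ell^2}\Big)^{1/2}.
\]
By Fej\'er's theorem, $\sum_{\ell<n}(1-\ell/n)\langle u,e_\ell\rangle e_\ell\to u$
uniformly for every $u\in E$. Take $w_\ell=(1-\ell/n)_+\Lambda e_\ell$, let
$n\to\infty$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:incr}]
Put $r=\sqrt s+|x-y|$ and $\Lambda u=S(s)u(y)-u(x)$. Since $1-\e^{-z}\le\sqrt z$, we
have $|\Lambda e_\ell|\lesssim1\wedge\ell r$. Proposition~\ref{prop:bridge} and
\eqref{eq:sum} give $\|\Lambda X_0\|_4^2\lesssim r$. By \eqref{eq:mild} and
\eqref{eq:sum},
\[
\|X_s(y)-X_0(x)\|_4^2\lesssim\|\Lambda X_0\|_4^2+\|\eta_{0,s}(y)\|_4^2+s^2\lesssim r .
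\]
Finally, (F) and the mean value theorem give
\[
|f(X_s(y))-f(X_0(x))|\lesssim\big(1+\|X_s\|_\infty^d+\|X_0\|_\infty^d\big)
|X_s(y)-X_0(x)| ,
\]
and the claim follows from Cauchy-Schwarz.
\end{proof}

\subsection{Proofs for the nonparametric estimator of $f$}

\begin{proof}[Proof of Lemma~\ref{lem:errors}]
By stationarity, let $i=0$.

\emph{Step 1: the first term of \eqref{eq:R}.} Let $F_s$ be the odd $2$-periodic
extension of $f(X_s)$, where $s\le\Delta$, and fix $r\in\R$. The expectation
$\E|F_s(y_k+r)-f(X_0(y_k))|^2$ is always $\lesssim1$. If $y_k+r\in(0,1)$, it is
$\lesssim\sqrt\Delta+|r|$ by Corollary~\ref{cor:incr}. At most $M|r|$ grid points
have $y_k+r\notin(0,1)$, so
\[
\E\|F_s(\cdot+r)-f(X_0)\|_M^2\lesssim\sqrt\Delta+|r| .
\]
By \eqref{eq:reflect}, the first term of \eqref{eq:R} is the average of
$F_s(\cdot+r)-f(X_0)$ with respect to the probability measure
$\Delta^{-1}p_{\Delta-s}(r)\,dr\,ds$ on $\R\times(0,\Delta)$. Under this measure
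$|r|$ has mean $\lesssim\sqrt\Delta$. By Jensen's inequality, the term contributes
$\lesssim\sqrt\Delta$ to (i).

\emph{Step 2: the second term of \eqref{eq:R}.} Let $j(\ell)\in\{0,\dots,M\}$ be
the distance from $\ell$ to $2M\mathbb Z$. On the grid, $e_\ell=\pm e_{j(\ell)}$ and
$e_0=e_M=0$. The map $j$ is injective on each block $nM\le\ell<(n+1)M$. Hence, for
$w_j\ge0$ with $w_0=w_M=0$,
\begin{equation}\label{eq:alias}
\sum_{\ell\ge M}\frac{w_{j(\ell)}}{\ell^2}
\le\sum_{n\ge1}\frac1{(nM)^2}\sum_{j=1}^{M-1}w_j\le\frac2{M^2}\sum_{j=1}^{M-1}w_j .
\end{equation}
Fix $k$ and let $\Lambda u=(S(\Delta)u-\hat S(\Delta)u)(y_k)$. Then
\[
\Lambda e_\ell=\pm\big(\e^{-\lambda_\ell\Delta}-\e^{-\lambda_{j(\ell)}\Delta}\big)
e_{j(\ell)}(y_k).
\]
This vanishes for $\ell<M$. As $j(\ell)\le\ell$, its square is at most
$w_{j(\ell)}$, where $w_j=\e^{-2\lambda_j\Delta}e_j(y_k)^2$.
Proposition~\ref{prop:bridge} and \eqref{eq:alias} yield
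\[
\E(\Lambda X_0)^2\lesssim\frac1{M^2}\sum_{j\ge1}\e^{-2\lambda_j\Delta}
\lesssim\frac1{M^2\sqrt\Delta}.
\]
Dividing by $\Delta^2$ and averaging over $k$ completes the proof of (i).

\emph{Step 3: the noise.} Put $w_j=\langle e_j,u\rangle_M^2$, so that
$\sum_{j=1}^{M-1}w_j=\|u\|_M^2$. By \eqref{eq:var}, we have
$v_\ell(\Delta)\lesssim\Delta$ for $\ell<M$ and $v_\ell(\Delta)\lesssim\ell^{-2}$ for
$\ell\ge M$. Thus \eqref{eq:alias} gives
\[
\Delta^2\,\E\langle\eps_0,u\rangle_M^2=\sum_{\ell\ge1}v_\ell(\Delta)\,w_{j(\ell)}
\lesssim(\Delta+M^{-2})\|u\|_M^2 .
\]
Since $M^{-2}\le\Delta$, this proves (ii).
\end{proof}

The next proof uses the Golden-Thompson inequality \cite{Golden,Thompson}: for real
symmetric matrices $H$ and $H'$, we have $\tr\e^{H+H'}\le\tr(\e^H\e^{H'})$.

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Write $K=K_m$ and $D=D_m$. For $u\in E$ let
$Z(u)=(\langle\varphi_j(u),\varphi_{j'}(u)\rangle_M)_{j,j'}$, so that
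$G=\frac1N\sum_{i<N}Z(X_{t_i})$. We have $Z(u)\succeq0$ and $\tr Z(u)\le K$, and
(E$'$) gives $\int Z\,d\nu\succeq cI$. In particular, $1\le D\le K/c$.

\emph{Step 1: independent samples.} Let $U_1,U_2,\dots$ be independent with law
$\nu$, and set $H_n=K^{-1}\sum_{i=1}^nZ(U_i)$. From $\e^{-z}\le1-z/2$ on $[0,1]$ we
get $\E\e^{-Z(U_n)/K}\preceq(1-\frac c{2K})I$. By the Golden-Thompson inequality and
independence,
\[
\E\tr\e^{-H_n}\le\Big(1-\frac c{2K}\Big)\E\tr\e^{-H_{n-1}}\le\dots\le D\e^{-cn/(2K)} .
\]
If $\sum_{i=1}^nZ(U_i)$ has an eigenvalue below $cn/4$, then
$\tr\e^{-H_n}>\e^{-cn/(4K)}$. By Markov's inequality, this has probability at most
$D\e^{-cn/(4K)}$.

\emph{Step 2: samples at lag $h$.} Let $Q_n$ be the law of
$(X_0,X_h,\dots,X_{(n-1)h})$. The Markov property and stationarity give
$\|Q_{n+1}-Q_n\otimes\nu\|_{\mathrm{TV}}\le\beta_X(h)$. By induction,
$\|Q_n-\nu^{\otimes n}\|_{\mathrm{TV}}\le n\beta_X(h)$. So the bound of Step~1 holds
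for these samples after adding $n\beta_X(h)$.

\emph{Step 3: all samples.} Let $q=\lceil5\log N/(\tau\Delta)\rceil$ and
$n=\lfloor N/q\rfloor$. Then $\beta_X(q\Delta)\le LN^{-5}$ and
$q\le10\log N/(\tau\Delta)$. By \eqref{eq:cond},
\[
\frac Nq\ge\frac{\tau T}{10\log N}\ge\frac{40K}c\log N\ge1,\qquad\text{so that}\qquad
n\ge\frac N{2q}\ge\frac{20K}c\log N\ge D .
\]
The progressions $\{r,r+q,\dots,r+(n-1)q\}$, $0\le r<q$, are disjoint subsets of
$\{0,\dots,N-1\}$. If the sum of the $Z(X_{t_i})$ over each of them is
$\succeq\frac{cn}4I$, then $G\succeq\frac{cnq}{4N}I\succeq\frac c8I$. Step~2 with
$h=q\Delta$, a union bound and $qD\le qn\le N$ therefore give
\[
\P(\Xi^c)\le q\big(D\e^{-cn/(4K)}+n\beta_X(q\Delta)\big)\le(1+L)N^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be the $\langle\cdot,\cdot\rangle_{N,M}$-orthogonal projection onto the
arrays that come from $\V_m$. As arrays, $\hat f_m=\Pi Y$. Also $\Pi f=\Pi f_\A$,
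because the functions in $\V_m$ vanish outside $\A$. By Pythagoras,
\begin{align*}
\|\hat f_m-f_\A\|_{N,M}^2&=\|f_\A-\Pi f_\A\|_{N,M}^2+\|\Pi(R+\eps)\|_{N,M}^2\\
&\le\|f_\A-f_m^*\|_{N,M}^2+2\|R\|_{N,M}^2+2\|\Pi\eps\|_{N,M}^2 .
\end{align*}
By stationarity and (E$'$), the first term has expectation at most
$\bar c\|f-f_m^*\|_{L^2(\A)}^2$. Lemma~\ref{lem:errors}(i) bounds the second.

For the third, put $\zeta_j=\langle\eps,\varphi_j\rangle_{N,M}$. On $\Xi$ we have
$\|\Pi\eps\|_{N,M}^2=\zeta^\top G^{-1}\zeta\le\frac8c|\zeta|^2$. Since $\eps_i$ is
centered and independent of $\mathcal F_{t_i}$, the variables
$\langle\eps_i,\varphi_j(X_{t_i})\rangle_M$ are martingale differences. We apply
Lemma~\ref{lem:errors}(ii) conditionally on $\mathcal F_{t_i}$, and then (E$'$):
\[
\E\zeta_j^2=\frac1{N^2}\sum_{i=0}^{N-1}\E\langle\eps_i,\varphi_j(X_{t_i})\rangle_M^2
\lesssim\frac{\E\|\varphi_j(X_0)\|_M^2}{N\Delta}\le\frac{\bar c}T .
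\]
Hence $\E(\|\Pi\eps\|_{N,M}^2\1_\Xi)\lesssim D_m/T$.

On $\Xi^c$ we use $\|\Pi\eps\|_{N,M}\le\|\eps\|_{N,M}$. Cauchy-Schwarz,
\eqref{eq:sum} and Lemma~\ref{lem:gram} give
\[
\E\big(\|\eps\|_{N,M}^2\1_{\Xi^c}\big)
\le\max_{i,k}\|\eps_i(y_k)\|_4^2\;\P(\Xi^c)^{1/2}
\lesssim\Delta^{-3/2}N^{-2}=\frac{\sqrt\Delta}{T^2}.
\]
This is at most $\sqrt\Delta$, because \eqref{eq:cond} and $K_m\ge c$ imply
$T\ge400\log^22>1$.
\end{proof}

\end{document}
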